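# Non-demolition homodyne detection of matter-wave fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme is presented in which the frequency of a single photon measures the number of condensed atoms of a Bose gas, and no atom is removed. The gas and a reference system occupy two internal states, which are Raman-coupled by two cavity modes. The model is solved for arbitrary many-body states, to all orders in the coupling and including the back-action. With a reference condensate of known wave function, the photon approaches an ideal quantum-non-demolition measurement of the occupation of that mode, and its spectrum gives correlation functions of any order. With a second sample of the gas as reference, it yields the Penrose–Onsager condensate fraction without knowledge of the condensate wave function. For this task we show that one sample never suffices, and that no measurement on two samples improves the worst-case error or disturbance of the scheme by more than a constant factor.

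## I. INTRODUCTION

The coherence of an ultracold gas is usually determined by releasing and imaging the atoms [1]. Recent microscopy techniques resolve off-diagonal correlations in space [2], and the interference of two independent samples gives the statistics of the order parameter [3,4]. These methods consume the sample.

Light offers a gentler probe. Cavity spectra reveal atom-number distributions [5], and Raman scattering between overlapping condensates reveals their relative phase [6]. Optical probes of condensate statistics have also been proposed for ideal-gas and single-mode models [7].

Building on the interferometer of Ref. [8], Rist and Morigi proposed a matter-wave analog of homodyne detection [9]. Atoms are outcoupled from a gas and from a reference condensate, and the oscillations of the photon flux give the condensate fraction or the first-order correlation function. Their theory is perturbative, neglects the back-action, and describes the condensate by a mean field. Each signal photon costs an atom. Lee, Rist, and Ruostekoski included the back-action numerically, in a single-mode approximation for each condensate [10]. Reference [9] leaves open how correlation functions of the atomic motion could be measured in a quantum-non-demolition (QND) way.

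In this article we keep the Raman interaction of Ref. [9], but place the reference in the second internal state and detect the frequency of one photon. The measurement is then exactly solvable and leaves the atom number of each system unchanged. It gives the condensate number $N_C$, defined as the largest eigenvalue of the one-body density matrix [11], even when the condensate wave function is unknown. We also derive bounds on the error and disturbance of *any* measurement of $N_C$, and show that the scheme attains them up to constants. To our knowledge, neither the scheme nor these bounds have been given before.

Several ingredients are known. Reading an atomic observable from cavity resonances goes back at least to Ref. [5]. The observable we use is essentially the squared interference amplitude of Ref. [3], and can be written as a total spin. Total-spin measurements are a standard tool for estimating basis-independent quantities [12], and a way to perform them with a bosonic mode is described in Ref. [13].

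Section II introduces the model, and Sec. III gives the photon spectrum and the back-action. Section IV treats the condensate fraction and its fundamental limits. Section V extends the scheme to correlation functions, and Sec. VI concludes. The longer derivations are in the appendices.

## II. THE MODEL

The gas consists of $N$ bosons in the internal state $|1\rangle$, and the reference of $M$ bosons in the state $|2\rangle$. The clouds are prepared independently and brought to overlap in a cavity by a state-dependent potential. As in Ref. [9], collisions between the two internal states are taken to be negligible during the preparation. Interactions within each cloud are arbitrary.

### A. Hamiltonian

Two running-wave cavity modes $a_1,a_2$, at frequencies $\omega_1,\omega_2$, have uniform intensity across the clouds. The Raman coupling and the Stark shifts have the form used in Ref. [9],

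$$
H_{\rm int}=\hbar\gamma_0\,(a_2^\dagger a_1T+{\rm H.c.}),\qquad
H_{\rm shift}=\hbar\sum_{j=1,2}\gamma_j\,a_j^\dagger a_j\hat N_j .\tag{1}
$$

Here $\gamma_0>0$, $\hat N_j$ counts the atoms in $|j\rangle$, and

$$
T=\int d\mathbf r\,\psi_2^\dagger(\mathbf r)\psi_1(\mathbf r),\qquad K=T^\dagger T .\tag{2}
$$

The recoil phase $e^{i\mathbf q\cdot\mathbf r}$, which is nearly constant for copropagating modes, is absorbed in $\psi_2$.

The operators $J_-=T$, $J_+=T^\dagger$, and $J_z=(\hat N_1-\hat N_2)/2$ form an angular momentum, so that

$$
K=J(J+1)-J_z(J_z-1).\tag{3}
$$

The numbers $N$ and $M$ are known, and the cavity is tuned to the shifted Raman resonance $\omega_1+\gamma_1N=\omega_2+\omega_{a2}+\gamma_2(M+1)$, where $\hbar\omega_{a2}$ is the internal energy splitting.

Mode 1 decays at rate $\kappa$ into a Markovian output channel [14], while mode 2 is closed. The photon lifetime is short compared with the time scales of the atomic motion, which is therefore frozen. These assumptions define the model. Corrections are bounded in Sec. III D.

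### B. Initial state

The atoms are in a product $\rho_1\otimes\rho_2$ of arbitrary states with $N$ and $M$ particles. No symmetry breaking is assumed. We write $|\Psi\rangle$ for a purification of this product. At $t=0$ one photon is placed in mode 1.

### C. The scattered field

Let $\Psi_j(t)$ be the atomic amplitude when the photon is in mode $j$. In the rotating frame,

$$
\dot\Psi_1=-i\gamma_0T^\dagger\Psi_2-\frac\kappa2\Psi_1,\qquad \dot\Psi_2=-i\gamma_0T\Psi_1,\tag{4}
$$

with $\Psi_1(0)=\Psi$ and $\Psi_2(0)=0$. The amplitude for emission at time $t$ is $\sqrt\kappa\,\Psi_1(t)$. Eliminating $\Psi_2$ and Fourier transforming gives the state after the emission,

$$
|\Psi_{\rm out}\rangle=\int d\omega\,A\big(\omega,\gamma_0\sqrt K\big)|\Psi\rangle|\omega\rangle,\qquad
A(\omega,\Omega)=\sqrt{\frac{\kappa}{2\pi}}\,\frac{i\omega}{\omega^2-\Omega^2+i\kappa\omega/2}.\tag{5}
$$

The frequency $\omega$ is measured from $\omega_1+\gamma_1N$.

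Equation (5) is exact within the model. The photon can only leave through mode 1, so an atom transferred to the reference is always returned. Moreover, $A$ depends on the atoms only through $K$. The process is thus a QND measurement of $K$.

## III. PHOTON SPECTRUM

Let $P_K$ be the distribution of $K$ in the initial state. The spectrum of the emitted photon is

$$
S(\omega)=\sum_KP_K\,\big|A(\omega,\gamma_0\sqrt K)\big|^2 .\tag{6}
$$

For $\gamma_0\sqrt K\gg\kappa$, each term is a doublet at $\pm\gamma_0\sqrt K$. We define the outcome $X$ and the resolution $\delta$ as

$$
X=\frac{|\omega|}{\gamma_0},\qquad \delta=\frac{\kappa}{2\gamma_0}.
$$

### A. Resolution

For $\Omega>0$ set $y=\omega-\Omega^2/\omega$, so that $|A|^2=(\kappa/2\pi)/(y^2+\kappa^2/4)$. Each $y$ has two preimages $\omega_\pm$. Both increase with $y$, and $\omega_++\omega_-=y$, so the two Jacobians sum to one. Hence $y$ has a normalized Lorentzian distribution of half-width $\kappa/2$. The same holds trivially for $\Omega=0$.

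Since $|y|\ge\big||\omega|-\Omega\big|$, we obtain for every eigenvalue $K$

$$
{\rm Prob}\big(|X-\sqrt K|>x\big)\le\frac2\pi\arctan\frac\delta x\le\frac{2\delta}{\pi x}.\tag{7}
$$

Further photons give independent outcomes for the same $K$, and their median suppresses the tails exponentially.

### B. Back-action

The overlap of the photon wave packets belonging to two values of $K$ is (App. A)

$$
O(\Omega,\Omega')=\int d\omega\,A^*(\omega,\Omega)A(\omega,\Omega')
=\left[1+\frac{2(\Omega^2-\Omega'^2)^2}{\kappa^2(\Omega^2+\Omega'^2)}\right]^{-1}.\tag{8}
$$

Using $(\Omega+\Omega')^2\le2(\Omega^2+\Omega'^2)$, we find

$$
1-O\le(\sqrt K-\sqrt{K'})^2/\delta^2 .\tag{9}
$$

The fidelity of the final atomic state with $|\Psi\rangle$, averaged over the outcomes, is $F=\sum_{K,K'}P_KP_{K'}O$. Therefore

$$
1-F\le\frac{2\,{\rm Var}\sqrt K}{\delta^2}.\tag{10}
$$

This fidelity refers to the full many-body state of both clouds, including the purifying systems.

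### C. Condensate and background contributions

We now relate $K$ to the occupation of a single mode $u$. Complete $u=u_0$ to an orthonormal basis $\{u_j\}$, with annihilation operators $b_j$ for the gas and $c_j$ for the reference. Then

$$
T=T_0+R,\qquad T_0=c_0^\dagger b_0,\qquad R=\sum_{j\ge1}c_j^\dagger b_j .
$$

With $n=b_0^\dagger b_0$ and $m=c_0^\dagger c_0$, we have $T_0^\dagger T_0=n(m+1)$.

Let $\varrho_1^\perp$ and $\varrho_2^\perp$ be the one-body density matrices of the two clouds, projected on the complement of $u$. Because the clouds are independent, the background $R$ has strength

$$
\sigma^2\equiv\langle R^\dagger R+RR^\dagger\rangle=2\,{\rm Tr}(\varrho_1^\perp\varrho_2^\perp)+{\rm Tr}\,\varrho_1^\perp+{\rm Tr}\,\varrho_2^\perp .\tag{11}
$$

In App. B we prove that, for every $\nu\ge0$,

$$
\big\|(\sqrt K-\nu)\Psi\big\|\le\sqrt2\,\big\|\big(\sqrt{n(m+1)}-\nu\big)\Psi\big\|+\sigma .\tag{12}
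$$

This inequality replaces the mean-field factorization of Ref. [9]. It holds for any interaction, temperature, and number of modes.

### D. Discussion

*Relative phase.* The observable $K$ does not depend on the relative phase of the clouds. In contrast to Refs. [6,8,10], the photon neither reveals nor establishes this phase. This is why the measurement can leave both atom numbers sharp.

*Photon loss.* Consider additional losses of any kind, with total rate at most $\kappa_L$. Appendix A shows that they occur with probability at most $2\kappa_L/\kappa$. The overlap of the no-loss amplitude with Eq. (5) differs from one by at most $\kappa_L/\kappa$.

As an estimate, take $\Lambda$ atoms with coupling $g$ and detuning $\Delta$, so that $\gamma_0=g^2/|\Delta|$. Then $\kappa_L\simeq\kappa_2+\Gamma_e\gamma_0(N+M)/|\Delta|$. Here $\kappa_2$ is the residual cavity loss rate, and $\Gamma_e$ is the excited-state decay rate, including any collective enhancement. For $\kappa_2\ll\Gamma_e$ the optimal detuning lies in the dispersive regime. It gives a loss probability of at most about $4\sqrt{(N+M)/C}/\delta$, with $C=4g^2/(\kappa_2\Gamma_e)$.

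*Atomic motion and detuning.* Let $H_0$ be the motional Hamiltonian, including collisions. In the interaction picture, $\|T(t)-T\|\le\omega_*Nt$, where $\hbar\omega_*N=\|[H_0,T]\|$. Allow also for a residual Raman detuning $\Delta_R$. By Duhamel's formula, the total state at time $\tau$ differs in norm from that of the model by at most

$$
|\Delta_R|\tau+\tfrac12\gamma_0N\omega_*\tau^2 .
$$

In the model, the photon has left by then with probability at least $1-2/(\kappa\tau)$ (App. A). It thus suffices that $|\Delta_R|\ll\kappa$ and $\omega_*\ll\kappa\delta/N$. The frequency $\omega_*$ is finite on a finite lattice, and vanishes if $H_0$ is independent of the internal state. When the commutator is unbounded, frozen motion remains an assumption.

## IV. HOMODYNE DETECTION OF A QUANTUM GAS

### A. Reference condensate with known wave function

Let all $M$ reference atoms occupy the mode $u$, and let the state of the gas be arbitrary. Decompose $\Psi=\sum_n\Psi_n$ into eigenvectors of $n$. Applying Eq. (12) to each component, with $\nu_n=\sqrt{(M+1)n}$ and $\sigma^2=N-n$, gives

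$$
\big\|(\sqrt K-\nu_n)\Psi_n\big\|^2\le(N-n)\,\|\Psi_n\|^2 .\tag{13}
$$

The operator $K$ commutes with $n+m$, so different components stay orthogonal and do not interfere. Equation (7) and Chebyshev's inequality then give, for each $n$,

$$
{\rm Prob}\big(|X-\nu_n|>x\big)\le\frac{4N}{x^2}+\frac{4\delta}{\pi x}.\tag{14}
$$

An ideal QND measurement of $n$ with the same line shape would leave the reference untouched and produce the state

$$
|\Psi_{\rm id}\rangle=\sum_n\int d\omega\,A(\omega,\gamma_0\nu_n)|\Psi_n\rangle|\omega\rangle .
$$

Expand each $\Psi_n$ in eigenvectors of $K$. The squared distance between two wave packets is $2(1-O)$, so Eqs. (9) and (13) yield

$$
\|\Psi_{\rm out}-\Psi_{\rm id}\|^2\le\frac{2N}{\delta^2}.\tag{15}
$$

Two regimes are of interest.

- For $M\sim N$ and $\sqrt N\ll\delta\ll N$, one photon gives the fraction $n/N\simeq X^2/(NM)$ with error of order $\delta/N$.
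- For $\sqrt N\ll\delta\ll\sqrt{M/N}$, which requires $M\gg N^2$, it resolves single atoms, since neighboring $\nu_n$ differ by at least $\frac12\sqrt{M/N}$.

In both regimes the distance (15) vanishes. By comparison, the usual shot-noise estimate for an outcoupling signal requires of order $\varepsilon^{-2}$ photons, and as many lost atoms, for a relative error $\varepsilon$.

### B. Two samples with unknown wave function

The condensate wave function of an interacting gas is often not known. We then use a second sample as the reference, so that $\rho_2=\rho_1=\rho$ and $M=N$. Let $N_C=\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues of the one-body density matrix of $\rho$, and let $u$ be the eigenvector belonging to $N_C$. This mode enters the analysis, but not the apparatus. We define

$$
s^2=1+{\rm Var}\,n+\sum_{j\ge1}\lambda_j(\lambda_j+1).\tag{16}
$$

The sum equals $\sigma^2/2$, by Eq. (11).

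The number $\sqrt{n(m+1)}$ lies between $n$ and $m+1$. Its mean squared distance from $N_C$ is therefore at most $2\,{\rm Var}\,n+1$. Equation (12) and the Cauchy–Schwarz inequality give

$$
\big\|(\sqrt K-N_C)\Psi\big\|^2\le6s^2 .\tag{17}
$$

Together with Eqs. (7) and (10), this yields our central result. *For every state $\rho$, a single photon determines the condensate number with*

$$
{\rm Prob}\big(|X-N_C|>x\big)\le\frac{24s^2}{x^2}+\frac{4\delta}{\pi x},\qquad
1-F\le\frac{12s^2}{\delta^2},\tag{18}
$$

*and no atom is lost.*

The sum in Eq. (16) is at most $(\lambda_1+1)N$. Hence $s/N\to0$ whenever the condensate is not fragmented and its fraction does not fluctuate macroscopically. Choosing $s\ll\delta\ll N$ then makes both the error in $N_C/N$ and the disturbance vanish. For example, an ideal gas in a three-dimensional harmonic trap below the critical temperature has $s^2=O(N)$ [15]. An error of order $\varepsilon$ in the condensate fraction then costs an infidelity of order $1/(\varepsilon^2N)$.

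### C. Limits for arbitrary measurements

We now ask whether any other method can do better. Let $\mathcal C(s)$ be the set of $N$-atom states, on $d\ge N$ modes, for which the right-hand side of Eq. (16) is at most $s^2$. We take $2\sqrt N\le s\le N/8$.

A measurement has *accuracy* $x$ if, for every state in $\mathcal C(s)$, its outcome lies within $x$ of $N_C$ with probability at least $2/3$. It may be destructive, and it may use feedback and any auxiliary system prepared independently of the gas. Appendices C and D prove the following statements.

**(i)** *Every measurement on one sample has $x\ge N/2-1$.*

**(ii)** *Every measurement on two samples has*

$$
x\ge\frac{s}{225}-\frac12 .\tag{19}
$$

*This remains true if only states with ${\rm Var}\,n=0$ are admitted.*

**(iii)** *Every measurement on two samples with accuracy $x$, where $s\le x\le N/6$, disturbs some state in $\mathcal C(s)$ by*

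$$
1-F\ge10^{-4}\,\frac{s^2}{x^2}.\tag{20}
$$

On the other hand, Eq. (18) with $\delta=x/8$ shows that the photon attains every accuracy $x\ge12s$, with $1-F\le768\,s^2/x^2$. The optimal error is therefore of order $s$, and the optimal disturbance is of order $s^2/x^2$. The scheme reaches both with the smallest possible number of samples. The constants have not been optimized.

Statement (i) does not conflict with time-of-flight imaging, which relies on the prior knowledge that the condensate has low momentum. Statement (ii) shows that the background term in Eq. (16) is the unavoidable price of not knowing the wave function. Statement (iii) is an information–disturbance relation in the spirit of Ref. [16].

## V. CORRELATION FUNCTIONS OF ARBITRARY ORDER

We return to a reference with $M$ atoms in a chosen mode $u$. The spectrum (6) determines $P_K$. Indeed, the poles of $|A(\omega,\Omega)|^2$ in the lower half plane solve $\omega^2+i\kappa\omega/2=\Omega^2$. They differ for different $\Omega$, so the finitely many line shapes are linearly independent.

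Only the mode $u$ of the reference is occupied, so $T^{\dagger k}\Psi=(b_0^\dagger c_0)^k\Psi$. For $k\le M$ this gives

$$
\langle T^kT^{\dagger k}\rangle=\frac{M!}{(M-k)!}\,\langle b_0^kb_0^{\dagger k}\rangle .
$$

The angular-momentum algebra gives

$$
T^kT^{\dagger k}=\prod_{j=1}^k\big[J(J+1)-(J_z+j-1)(J_z+j)\big].
$$

Inserting Eq. (3) and $2J_z=N-M$, we obtain

$$
\big\langle(n+1)\cdots(n+k)\big\rangle=\frac{(M-k)!}{M!}\sum_KP_K\prod_{j=1}^k\big[K+j(M-N+1-j)\big].\tag{21}
$$

This relation is exact for a finite reference. It fixes all moments of $n$ up to order $M$, and the full distribution of $n$ if $M\ge N$.

For $k=1$ it reads $\langle n\rangle=(\langle K\rangle-N)/M$. Take $u=(w_1+e^{i\theta}w_2)/\sqrt2$, where $w_1,w_2$ are orthonormal localized orbitals with annihilation operators $d_1,d_2$. Then

$$
\langle n\rangle=\tfrac12\langle d_1^\dagger d_1+d_2^\dagger d_2\rangle+{\rm Re}\big[e^{-i\theta}\langle d_1^\dagger d_2\rangle\big],
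$$

and varying $\theta$ gives the first-order correlation function.

More generally, take $u\propto\sum_lz_lw_l$. Then $|z|^{2k}\langle b_0^{\dagger k}b_0^k\rangle$ is a polynomial in $z$ and $z^*$. Up to multinomial factors, its coefficients are the correlation functions

$$
\langle d_{l_1}^\dagger\cdots d_{l_k}^\dagger d_{l'_1}\cdots d_{l'_k}\rangle .
$$

Each of these is therefore fixed by finitely many shapes of the reference, supported on at most $2k$ orbitals. Every shape corresponds to a QND measurement without atom loss. Different shapes correspond to observables that in general do not commute, and are used in separate runs.

## VI. CONCLUSIONS

We have shown that homodyne detection of a matter-wave field requires neither outcoupling nor a broken symmetry. One photon measures the condensate fraction, and the back-action is known exactly. With two samples the wave function need not be known, and error and disturbance are then optimal up to constants. With a shaped reference the spectrum gives all equal-time correlation functions. For these functions, this answers the question on QND detection raised in Ref. [9].

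The scheme is more demanding than that of Ref. [9]. It needs overlapping clouds, known atom numbers, fast loading of a single photon, and a cavity with one weakly damped mode. Time-dependent correlations and the transfer of quantum states from matter to light are not addressed here.

## APPENDIX A

We first derive Eq. (8). On an eigenspace of $K$ with $\Omega=\gamma_0\sqrt K$, write $\Psi_1=\alpha\Psi$ and $\Psi_2=-i\beta\,T\Psi/\sqrt K$, with $\Psi_2=0$ and $\beta=0$ if $K=0$. Equation (4) becomes

$$
\dot\alpha=-\Omega\beta-\kappa\alpha/2,\qquad\dot\beta=\Omega\alpha,\qquad\alpha(0)=1,\quad\beta(0)=0 .
$$

Both functions are real and decay exponentially. Let primes refer to $\Omega'$, and set $I_{\alpha\beta}=\int_0^\infty\alpha\beta'\,dt$, and similarly for the other pairs. Integrating the time derivatives of the four products gives

$$
\kappa I_{\alpha\alpha}+\Omega I_{\beta\alpha}+\Omega'I_{\alpha\beta}=1,\qquad \Omega I_{\alpha\beta}+\Omega'I_{\beta\alpha}=0,
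$$

$$
\tfrac\kappa2I_{\alpha\beta}=\Omega'I_{\alpha\alpha}-\Omega I_{\beta\beta},\qquad
\tfrac\kappa2I_{\beta\alpha}=\Omega I_{\alpha\alpha}-\Omega'I_{\beta\beta}.
$$

If $\Omega=\Omega'=0$, then $O=1$. Otherwise the second equation gives $I_{\alpha\beta}=\Omega'w$ and $I_{\beta\alpha}=-\Omega w$ for some $w$. The last two equations give

$$
\tfrac\kappa2(\Omega^2+\Omega'^2)\,w=(\Omega'^2-\Omega^2)\,I_{\alpha\alpha}.
$$

Substituting in the first equation and using Parseval's identity, $O=\kappa I_{\alpha\alpha}$, yields Eq. (8).

For $\Omega=\Omega'>0$ we find $I_{\alpha\alpha}=I_{\beta\beta}=1/\kappa$. The intracavity amplitude $\Psi_c=(\Psi_1,\Psi_2)$ thus obeys $\int_0^\infty\|\Psi_c\|^2dt\le2/\kappa$ for every initial state. Since the integrand decreases, $\|\Psi_c(\tau)\|^2\le2/(\kappa\tau)$.

Additional losses add a term $-\mathcal L\tilde\Psi_c/2$ to the equation for the no-loss amplitude $\tilde\Psi_c$, where $0\le\mathcal L\le\kappa_L$. Their probability is $p=\int_0^\infty\langle\tilde\Psi_c|\mathcal L|\tilde\Psi_c\rangle dt$. Integrating the time derivative of $\langle\Psi_c|\tilde\Psi_c\rangle$ and using the Cauchy–Schwarz inequality gives

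$$
\big|1-\langle\Psi_{\rm out}|\tilde\Psi_{\rm out}\rangle\big|=\frac12\left|\int_0^\infty\langle\Psi_c|\mathcal L|\tilde\Psi_c\rangle dt\right|\le\frac12\sqrt{\frac{2\kappa_Lp}{\kappa}} .
$$

The left-hand side is at least $1-\sqrt{1-p}\ge p/2$. Hence $p\le2\kappa_L/\kappa$, and the right-hand side is at most $\kappa_L/\kappa$.

## APPENDIX B

We prove Eq. (12). Write $T_0=U|T_0|$ with $|T_0|=\sqrt{n(m+1)}$. Here $U|n,m\rangle=|n-1,m+1\rangle$ for $n\ge1$, and $U|0,m\rangle=0$. Then $\|U\|\le1$ and $T_0^\dagger U=|T_0|$. Since $U$ acts only on the mode $u$, it commutes with $R^\dagger$.

On the direct sum of the sectors $(N,M)$ and $(N-1,M+1)$, define

$$
D=\begin{pmatrix}0&T^\dagger\\T&0\end{pmatrix},\qquad\Phi=\begin{pmatrix}\Psi\\U\Psi\end{pmatrix}.
$$

The operator $D$ is Hermitian, and $|D|$ is block diagonal with first block $\sqrt K$. For real $t$ and $\nu\ge0$ one has $\big||t|-\nu\big|\le|t-\nu|$. Therefore

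$$
\|(\sqrt K-\nu)\Psi\|\le\|(|D|-\nu)\Phi\|\le\|(D-\nu)\Phi\|.
$$

With $\chi=(|T_0|-\nu)\Psi$, direct multiplication gives

$$
(D-\nu)\Phi=\begin{pmatrix}\chi\\U\chi\end{pmatrix}+\begin{pmatrix}UR^\dagger\Psi\\R\Psi\end{pmatrix}.
$$

The two vectors have norms at most $\sqrt2\,\|\chi\|$ and $\sigma$, which proves the claim.

## APPENDIX C

We prove statements (i) and (ii). The set $\mathcal C(s)$ and the number $N_C$ are invariant under single-particle unitaries. The accuracy requirement therefore also holds after averaging a state over ${\rm U}(d)$. We take $d$ finite; otherwise we restrict to a finite-dimensional subspace.

*One sample.* The symmetric $N$-particle space is irreducible under ${\rm U}(d)$. By Schur's lemma, all states have the same average. The Fock states $|N,0,\dots\rangle$ and $|2,1,\dots,1\rangle$ belong to $\mathcal C(s)$ and have $N_C=N$ and $N_C=2$. If $x<N/2-1$, two disjoint sets of outcomes would each have probability at least $2/3$ in the same state. This proves (i).

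*Two samples.* The product of two symmetric $N$-particle spaces is the direct sum of the inequivalent irreducible representations with Young diagrams $(N+J,N-J)$, for $J=0,\dots,N$. Each occurs once, and $J$ is the spin in Eq. (3). This is the ${\rm U}(d)\times{\rm U}(2)$ duality [17]. By Schur's lemma, the averaged state depends only on the distribution $w(J)$. The averaged outcome of any measurement is thus a random function of $J$, with a law independent of the state.

Set $\ell=\lfloor s^2/N\rfloor$ and $L=\lfloor N/(4\ell)\rfloor$. The range of $s$ implies $N\ge256$, $\ell\ge4$, and $L\ge16$. It also gives $\ell\ge4s^2/(5N)$ and $L\ge N/(5\ell)$, so that $\ell\sqrt L\ge2s/5$.

For each integer $n\in[N/2,3N/4]$, consider the Fock state with $n$ atoms in one mode, $\ell$ atoms in each of $L$ further modes, and the remaining atoms in singly occupied modes. It has $N_C=n$ and ${\rm Var}\,n=0$. It belongs to $\mathcal C(s)$, since $1+N(\ell+1)/4+N\le s^2$.

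In two copies of this state, a mode with occupation $n_j$ forms a spin $n_j$ with zero projection. The expectation value of $e^{-i\theta J_y}$ can be evaluated mode by mode, or in terms of $J$. This gives

$$
\prod_jP_{n_j}(\cos\theta)=\sum_Jw_n(J)\,P_J(\cos\theta),
$$

where $P_l$ are the Legendre polynomials. By orthogonality,

$$
w_n(J)=\big(J+\tfrac12\big)\int_0^\pi d\theta\,\sin\theta\,P_J(\cos\theta)\prod_jP_{n_j}(\cos\theta).
$$

We use $|P_l|\le1$ and Bernstein's inequality [18],

$$
\big(l+\tfrac12\big)\sin\theta\;P_l(\cos\theta)^2\le2/\pi .
$$

Applying the latter to $P_J$ and $P_n$, with $J\le2n$, gives

$$
w_n(J)\le\frac{2\sqrt2}{\pi}\,I\le I,\qquad I=2\int_0^{\pi/2}|P_\ell(\cos\theta)|^L\,d\theta .
$$

Now $P_\ell(\cos\theta)=\langle\cos\theta J_y\rangle$ in the spin state $|\ell,0\rangle$, where $|J_y|\le\ell$ and $\langle J_y^2\rangle=\ell(\ell+1)/2$. For $\theta\le\pi/(2\ell)$, the inequality $1-\cos t\ge2t^2/\pi^2$ gives $0\le P_\ell\le e^{-\ell^2\theta^2/\pi^2}$. For $\pi/(2\ell)\le\theta\le\pi/2$, Bernstein's inequality gives $|P_\ell|\le(\ell\theta)^{-1/2}$. Hence

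$$
w_n(J)\le\frac{\pi^{3/2}}{\ell\sqrt L}+\frac{2(\pi/2)^{1-L/2}}{\ell(L/2-1)}\le\frac{6}{\ell\sqrt L}\le\frac{15}{s}.
$$

Finally, we sum the success probabilities over the admissible $n$, of which there are at least $(N+1)/5$. Any outcome lies within $x$ of at most $2x+1$ integers, and $J$ takes $N+1$ values. Therefore

$$
\frac23\cdot\frac{N+1}{5}\le\frac{15}{s}\,(N+1)(2x+1),
$$

which is Eq. (19).

## APPENDIX D

We prove statement (iii). Any measurement is described by an isometry $V$ from the atoms to the atoms and an environment that contains the record. Suppose that $1-F\le\eta$ on $\mathcal C(s)$. For a pure state $\phi\in\mathcal C(s)$ and $\Phi=\phi\otimes\phi$, we can write

$$
V\Phi=\Phi\otimes e_\phi+r_\phi,\qquad\|r_\phi\|\le\sqrt\eta,
$$

where the atomic part of $r_\phi$ is orthogonal to $\Phi$.

Set $k=\lfloor s\rfloor\ge32$ and $q=\lfloor2x/k\rfloor+1$. Then $2x<qk\le N/2$ and $q\le3.1\,x/s$. For $i=0,\dots,q$, let $\phi_i$ be the Fock state with $N-ik$ atoms in $u_0$ and one atom in each of $u_1,\dots,u_{ik}$. These states belong to $\mathcal C(s)$.

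The superpositions $\phi_\pm=(\phi_i\pm\phi_{i+1})/\sqrt2$ also belong to $\mathcal C(s)$. Their one-body density matrix is diagonal because $k\ge2$, they have ${\rm Var}\,n=k^2/4$, and the sum in Eq. (16) is at most $N$.

The two-sample states obey $\Phi_i+\Phi_{i+1}=\Phi_++\Phi_-$. Apply $V$ to this identity and take the partial scalar product with $\Phi_i-\Phi_{i+1}$. This vector has norm $\sqrt2$ and is orthogonal to $\Phi_\pm$, so

$$
e_i-e_{i+1}=\langle\Phi_{i+1}|r_i\rangle-\langle\Phi_i|r_{i+1}\rangle+\langle\Phi_i-\Phi_{i+1}|r_++r_-\rangle .
$$

Thus $\|e_i-e_{i+1}\|\le(2+2\sqrt2)\sqrt\eta$, and summing over $i$ gives $\|e_0-e_q\|\le5q\sqrt\eta$.

Let $\Pi$ project the record on the outcomes within $x$ of $N$. This event has probability at least $2/3$ for $\phi_0$. Since $qk>2x$, it has probability at most $1/3$ for $\phi_q$. Hence $\|\Pi e_0\|\ge\sqrt{2/3}-\sqrt\eta$ and $\|\Pi e_q\|\le\sqrt{1/3}$, so that

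$$
(5q+1)\sqrt\eta\ge\sqrt{2/3}-\sqrt{1/3}>0.239 .
$$

With $5q+1\le18.6\,x/s$ we obtain $\sqrt\eta\ge s/(78x)$, which implies Eq. (20).
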